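\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\KL}{\mathrm{KL}}

\title{Destroying the nearly maximum cliques\\ of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $p$ and $k\to\infty$, we show that the least number of edges meeting all $k$-cliques of $G_{n,p}$ is typically $(\xi+o(1))pn^2/(2k)$, for an explicit $\xi\in[0,1]$. For nearly maximum cliques this closes a gap of order $\log^2n$ and identifies the constant. Tur\'an's construction stops being asymptotically optimal at a bounded distance from the clique number. Beyond that point it is better to use more than $k$ parts and destroy the surviving cliques one at a time. The main step is a Moon--Moser inequality for subgraphs of $G_{n,p}$, valid as long as the number of cliques it predicts exceeds $n^{2+\eps}$.
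\end{abstract}

\section{Introduction}\label{Intro}

Fix $p\in(0,1)$, and let $b=1/p$ and $G=G_{n,p}$. Let $\kappa_j(H)$ be the number of $j$-cliques in a graph $H$, and put
\[
f_j=n^jp^{\binom j2}/j!,
\]
so that $\E\kappa_j(G)\sim f_j$ for $j=O(\log n)$. Let $\tau_k(H)$ be the least number of edges whose deletion makes $H$ $K_k$-free. Tur\'an's Theorem gives $\tau_k(K_n)$. We consider the same problem in $G$, with $k$ allowed to be as large as the clique number.

\begin{question}\label{Q}
How large is $\tau_k(G)$ when $k$ grows with $n$, and in particular when $k$ is within a constant of $\omega(G)$?
\end{question}

Deleting the edges inside the parts of an equipartition into $k-1$ parts shows that $\tau_k(G)\le(1+o(1))pn^2/(2(k-1))$ with high probability (w.h.p.). For fixed $k$ a best $(k-1)$-partition is exactly optimal, even for much smaller $p$. This line of work began with Babai, Simonovits and Spencer \cite{BSS} and continued with Brightwell, Panagiotou and Steger \cite{BPS} and DeMarco and Kahn \cite{DK}. The asymptotic statement for sparse random graphs is due to Conlon and Gowers \cite{CG} and Schacht \cite{Schacht}.

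Container lemmas can accommodate growing $k$ \cite{BS,CS,CPP}, but they lose a factor in the density that grows with the uniformity. Here even a constant factor is too much, since it changes the clique number by a constant factor.

For nearly maximum cliques the best lower bound we know of comes from packings. Clearly $\tau_k\ge\nu_k$, where $\nu_k$ is the largest number of edge-disjoint $k$-cliques. Let $k_0$ be the least $k$ with $\E\kappa_k(G)<1$, and let $k_0-k\ge4$ be constant. Griffiths and Mattos \cite{GM}, improving on Bollob\'as \cite{Bollobas}, proved that $\nu_k(G)=\Omega(n^2/k^3)$ w.h.p. Thus
\begin{equation}\label{gap}
\Omega(n^2/k^3)\le\tau_k(G)\le O(n^2/k).
\end{equation}
Packings cannot narrow this gap, since Acan and Kahn \cite{AK} showed (for $p=1/2$; see \cite{GM} for other $p$) that $\nu_k(G)=O(n^2/k^3)$.

Our answer to Question~\ref{Q} involves the increasing bijection $g:[0,1]\to[0,1]$ given by
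\[
g(x)=-\int_0^1\log(1-xt)\,dt=1+\frac{1-x}{x}\log(1-x).
\]
Define $\xi=\xi(n,k)\in[0,1]$ by
\[
g(\xi)=k^{-1}\log(f_k/n^2),
\]
taking $\xi=0$ if the right side is negative and $\xi=1$ if it exceeds $1$.

\begin{thm}\label{main}
If $k=k(n)\to\infty$, then w.h.p.
\[
\tau_k(G)=(\xi+o(1))\frac{pn^2}{2k}.
\]
\end{thm}

To see what this says, let $k^*=2\log_b\big(n/(2\log_bn)\big)-1$. For $k\sim2\log_bn$, Stirling's formula gives
\[
k^{-1}\log(f_k/n^2)=1-\tfrac12(k-k^*)\log b+o(1).
\]
So $\xi$ falls from $1$ to $0$ as $k$ crosses the interval $[k^*,\,k^*+2/\log b]$. For comparison, $\omega(G)=\lfloor k^*+2/\log b+2+o(1)\rfloor$ w.h.p. Tur\'an's construction is therefore asymptotically optimal if and only if $k\le k^*+o(1)$. When $p=1/2$ we have $k^*=2\log_2n-2\log_2\log_2n-3$, and the interval has length about $2.885$. Thus for every $n$ there are at least two values of $k$ for which $\xi$ is bounded away from both $0$ and $1$.

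In particular, the upper bound in \eqref{gap} gives the true order of magnitude. Together with \cite{AK}, this shows that the trivial inequality $\tau_k\le\binom k2\nu_k$ is tight up to a constant factor in that range. It also shows that \emph{every} maximal family of edge-disjoint $k$-cliques has at least $(\xi-o(1))pn^2/k^3$ members.

Theorem~\ref{main} has two limitations. It does not describe the extremal subgraphs, and when $\xi=o(1)$ it says only that $\tau_k(G)=o(n^2/k)$.

\medskip

The upper bound in the theorem is a short construction, and the lower bound comes from a counting statement. By the Moon--Moser inequality (see \cite[Problem 10.40]{Lovasz}), an $n$-vertex graph with $(1-x/k)n^2/2$ edges has at least $(n^k/k!)\prod_{i<k}(1-ix/k)$ cliques of size $k$. The product is $e^{-(g(x)+o(1))k}$. We show that the same estimate holds relative to $G$.

\begin{thm}\label{count}
Fix $x,\eps\in(0,1)$. Suppose $k\to\infty$ and
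\begin{equation}\label{hyp}
f_ke^{-g(x)k}\ge n^{2+\eps}.
\end{equation}
Then w.h.p.\ every $H\sub G$ with $|G\sm H|\le xpn^2/(2k)$ satisfies
\[
\kappa_k(H)\ge f_ke^{-(g(x)+o(1))k}.
\]
\end{thm}

\noindent
The construction in Section~\ref{UB} shows that neither $g(x)$ in the conclusion nor the exponent $2$ in \eqref{hyp} can be lowered.

Theorem~\ref{count} gives the lower bound in Theorem~\ref{main} as follows. Passing to a subsequence, assume $\xi\to\xi_0>0$, and fix $x\in(0,\xi_0)$. Then $f_ke^{-g(x)k}\ge n^2e^{\Omega(k)}$, which gives \eqref{hyp} for some $\eps$ when $k\ge\log_bn$. For smaller $k$ we have $f_ke^{-k}\ge(\sqrt n/(ek))^k\ge n^3$. In either case $\tau_k(G)>xpn^2/(2k)$ w.h.p.\qed

\medskip

We prove Theorem~\ref{count} one vertex at a time. The usual induction passes from a set $U$ to a neighborhood $N_H(v)\cap U$, and runs out of vertices after $\log_bn$ steps. We instead replace the neighborhood by a set $W$ containing nearly all of $U$, chosen so that the neighborhood has at least about $p^j$ times as many $j$-cliques as $W$.

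For most clique sizes $j$, an entropy argument finds $W$ with great precision. That argument samples vertices at a polylogarithmic rate, which is impossible at the largest sizes, where a neighborhood may contain only $n^{1+\eps}$ cliques. There we sample the \emph{deleted} vertices instead, and recover their effect with a signed estimator. This is Lemma~\ref{resil}, the main new ingredient.

Several of the tools have earlier sources. Working with neighborhoods and hypergraphs on the vertex set is in the spirit of \cite{ACDFM}. Replacing a random set by a dense one gradually, using test functions of low complexity, follows Conlon and Gowers \cite{CG}. Conditioning to make a measure nearly a product is a standard device \cite{RT}, applied to lower tails by Kozma and Samotij \cite{KS}. Other borrowed ideas are credited where they appear.

\medskip\noindent
\emph{Outline.} Section~\ref{Prelim} collects standard inequalities and properties of $G$. Section~\ref{Pcount} derives Theorem~\ref{count} from two replacement lemmas, which are proved in Sections~\ref{Plarge} and~\ref{Psmall}. Section~\ref{UB} gives the upper bound in Theorem~\ref{main}.

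\medskip\noindent
\emph{Usage.} Graphs are identified with their edge sets, $V=[n]$, and $\log$ is the natural logarithm. For $w:U\to[0,1]$, possibly constant, $U_w$ is the random set containing each $u\in U$ independently with probability $w(u)$. Implied constants may depend on $p,x,\eps$. We take $n$ large and omit inessential floors and ceilings.

\section{Preliminaries}\label{Prelim}

Hoeffding's inequality says that a sum of at most $N$ independent $[0,1]$-valued variables differs from its mean by more than $t$ with probability at most $2e^{-2t^2/N}$. We also use Janson's inequality \cite[Theorem 2.14]{JLR}.

\begin{thm}\label{Janson}
Let $X$ count the members of a family $\A$ that are contained in $U_\rho$. Let $\bar\Delta=\sum\rho^{|A\cup A'|}$, summed over ordered pairs $A,A'\in\A$ with $A\cap A'\ne\emptyset$. Then for $\gamma\in[0,1]$,
\[
\pr(X\le(1-\gamma)\E X)\le\exp[-\gamma^2(\E X)^2/(2\bar\Delta)].
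\]
\end{thm}

We write $\Ent$ for entropy and $\KL$ for relative entropy. For probability measures $\nu,\nu'$ and a real function $F$ on a finite set,
\begin{equation}\label{DV}
\E_\nu F\le\KL(\nu\|\nu')+\log\E_{\nu'}e^F.
\end{equation}
Taking $F=\one_\I\log(1/\nu'(\I))$ for an event $\I$ gives
\begin{equation}\label{event}
\nu(\I)\log(1/\nu'(\I))\le\KL(\nu\|\nu')+\log2.
\end{equation}

From here through Section~\ref{Psmall} we assume the hypotheses of Theorem~\ref{count}. Set
\[
L=\log n,\quad s=(\log L)^2,\quad k^+=2\log_bn,\quad \zeta=n^{-\eps/2}e^{-g(x)k},
\]
\[
\gamma=L^{-3},\quad\delta=s^{-2},\quad\eta=L^{-1/2},\quad a_0=k/\sqrt{\log L}.
\]
If $k>k^+$ then $f_k\le p^{-k/2}/k!=o(1)$. So $k\le k^+$, and hence $\zeta\ge n^{-O(1)}$.

Call $j\in\{2,\ldots,k-1\}$ \emph{small} if $j\le k^+-s$, and \emph{large} otherwise. There are at most $s$ large values, and if there are any then $k=\Theta(L)$. Since $f_{j+1}/f_j=np^j/(j+1)<1$ for large $j$, \eqref{hyp} gives
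\begin{equation}\label{largej}
\zeta p^jf_j\ge\zeta f_k/n\ge n^{1+\eps/2}\quad\text{and}\quad p^j\ge n^{-2}\qquad\text{for large }j.
\end{equation}

\begin{prop}\label{typical}
W.h.p.\ the following hold for all $j\in\{2,\ldots,k-1\}$.
\begin{itemize}
\item[\rm(a)] $\kappa_j(G)\le nf_j$.
\item[\rm(b)] For $s\le a\le k^+-s$, at most $f_j^2L^{-61a}n^{-s/5}$ ordered pairs of $j$-cliques share exactly $a$ vertices.
\item[\rm(c)] If $j$ is large, each $j$-clique shares more than $k^+-s$ vertices with at most $n^{o(1)}$ $j$-cliques.
\item[\rm(d)] If $j$ is large and $E\sub V$ has size at most $\eta n$, there are at most $(\zeta f_j/n^3)^n$ sequences of $n$ edge-disjoint $j$-cliques each having more than $a_0$ vertices in $E$.
\item[\rm(e)] For all $h,h':V\to[0,1]$,
\[
\sum_v\sum_{u\in N_G(v)}h(u)h'(v)=p\sum_uh(u)\sum_vh'(v)+O(n^{3/2}).
\]
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is Markov's inequality.

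In (b) the expected number of pairs is at most $f_j^2(k^2/n)^ap^{-\binom a2}\le f_j^2k^{2a}n^{-z}$, where $z=a(k^+-a)/k^+$. Since $z\ge as/k^+$, we have $n^{z/2}\ge e^{\Omega(as)}\ge(k^2L^{61})^a$. Also $z\ge s/2$. So the expectation is at most $f_j^2L^{-61a}n^{-s/4}$, and Markov's inequality applies.

For (c), let $t=\lceil1.5\log_bn\rceil$. The probability that some $t$ vertices have $L^2$ common neighbors is at most $n^t(np^t)^{L^2}=o(1)$. If there are no such vertices, the number in (c) is at most $\sum_{i<s}(kL^2)^i=n^{o(1)}$.

In (d), the fraction of $j$-sets with more than $a_0$ vertices in $E$ is at most $2^k\eta^{a_0}=n^{-\omega(1)}$. Edge-disjoint cliques appear independently, so the expected number of sequences is at most $(n^{-\omega(1)}f_j)^n$. Now use Markov's inequality and a union bound over $j$ and $E$.

Finally, (e) holds for indicator functions by Hoeffding's inequality and a union bound, and then in general by convexity.
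\end{proof}

\section{Proof of Theorem~\ref{count}}\label{Pcount}

For $H\sub G$ and $U\sub V$, let $t_j(H,U)=\kappa_j(H[U])/f_j$. Then
\begin{equation}\label{rec}
t_{j+1}(H,U)=\frac1n\sum_{v\in U}p^{-j}\,t_j(H,N_H(v)\cap U).
\end{equation}
Here are the two replacement lemmas. The first is cruder, but it is used at most $s$ times.

\begin{lemma}\label{Llarge}
W.h.p.\ the following holds for every large $j$, every $H\sub G$ with $|G\sm H|\le n^2/k$, and every $U\sub V$ with $|U|\ge n/2$. There are $W\sub U$ and $H'\sub H$ with $|U\sm W|\le2\delta n$, $|H\sm H'|\le n^{1.8}$ and
\[
t_{j+1}(H,U)\ge e^{-2\delta k}\,t_j(H',W)-\zeta.
\]
\end{lemma}

Given $h:U\to[0,1]$, define the \emph{profile} of $w:U\to\mathbb R$ to be
\[
\pi(w)=\Big(\sum_uw(u),\ \sum_uh(u)w(u)\Big)\in\mathbb R^2.
\]
The profile of a set is that of its indicator, and $\|\cdot\|$ denotes the maximum norm.

\begin{lemma}\label{Lsmall}
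W.h.p.\ the following holds for every small $j$, $H\sub G$, $U\sub V$ and $h:U\to\{0,\frac1n,\frac2n,\ldots,1\}$. For all but at most $\gamma n$ vertices $v\in U$, there are $W_v\sub U$ and $H_v\sub H$ with $|H\sm H_v|\le2n^{7/4}$,
\[
\|\pi(W_v)-p^{-1}\pi(N_H(v)\cap U)\|\le5\gamma n
\]
and
\[
p^{-j}\,t_j(H,N_H(v)\cap U)\ge(1-4\gamma)\,t_j(H_v,W_v)-\zeta.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{count} (given Lemmas~\ref{Llarge} and~\ref{Lsmall})]
Fix $G$ satisfying the conclusions of both lemmas and of Proposition~\ref{typical}. Let $H$ be as in the theorem and let $D=G\sm H$.

Discard the at most $k^{-0.1}n$ vertices whose $D$-degree exceeds $k^{-0.9}pn$. Then apply Lemma~\ref{Llarge} for each large $j$, in decreasing order. We obtain a set $U_0$ of size $(1-o(1))n$ and a graph $H_0\sub H$ with
\begin{equation}\label{phase1}
t_k(H,V)\ge e^{-o(k)}\,t_l(H_0,U_0)-k\zeta,
\end{equation}
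where $l-1$ is the largest small value. Here and below, the total number of edges removed from $H$ is at most $kn^{1.8}$. In particular the hypotheses of Lemma~\ref{Llarge} hold at each application.

For $v\in U\sub U_0$, set
\[
m(U)=\frac{|U|}n,\qquad d_U(v)=\frac{|N_D(v)\cap U|}{pn},\qquad\psi(U)=\frac1n\sum_{u\in U}d_U(u),
\]
\[
c_U(v)=\frac1{pn}\sum_{u\in N_D(v)\cap U}d_U(u).
\]
Then $d_U(v)\le k^{-0.9}$, $c_U(v)\le k^{-1.8}$ and $\psi(U_0)\le x/k$. The average of $d_U$ over $U$ is $\psi(U)/m(U)$. The average of $c_U$ equals that of $d_U^2$, so it is at least $(\psi(U)/m(U))^2$.

We define a random sequence $(H_i,U_i)$, $0\le i\le l-2$. Write $m_i=m(U_i)$ and $\psi_i=\psi(U_i)$, and stop early if $m_i<(1-x)/2$. Given $(H_i,U_i)$ with $i<l-2$, apply Lemma~\ref{Lsmall} with $j=l-i-1$ and $h=pd_{U_i}$.

By Proposition~\ref{typical}(e), all but $o(\gamma n)$ vertices $v$ satisfy $\|\pi(N_G(v)\cap U_i)-p\,\pi(U_i)\|\le\gamma n$. Also, all but $o(\gamma n)$ vertices meet at most $\gamma n$ edges of $H\sm H_i$. Call $v\in U_i$ \emph{good} if it has both properties and satisfies the conclusion of the lemma. At most $2\gamma n$ vertices of $U_i$ are not good. For good $v$, the two coordinates of the profile give (using $d_{W_v}\le d_{U_i}$)
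\begin{equation}\label{step}
m(W_v)=m_i-d_{U_i}(v)+O(\gamma),\qquad\psi(W_v)\le\psi_i-c_{U_i}(v)+O(\gamma).
\end{equation}
Choose a good $v$ uniformly at random. Let $(H_{i+1},U_{i+1})=(H_v,W_v)$, $d_i=d_{U_i}(v)$ and $c_i=c_{U_i}(v)$. Writing $\E_i$ for expectation given the earlier choices, we have
\begin{equation}\label{drift}
\E_id_i=\psi_i/m_i+O(\gamma),\qquad\E_ic_i\ge(\psi_i/m_i)^2-O(\gamma).
\end{equation}

\medskip\noindent
\emph{Claim.} With probability $1-o(1)$, the sequence does not stop early and $m_i\ge1-ix/k-o(1)$ for all $i$.

\medskip
Let $\alpha=x/(km_0)$, $Q_i=\psi_i-\alpha m_i$ and $z_i=\alpha d_i-c_i$. Then $Q_0\le0$ and $|z_i|=O(k^{-1.8})$. By \eqref{step},
\[
Q_{i+1}\le Q_i+z_i+O(\gamma).
\]
By \eqref{drift}, $\E_iz_i\le O(\gamma)$ whenever $Q_i>0$.

The martingales $\sum(z_i-\E_iz_i)$ and $\sum(d_i-\E_id_i)$ have variances $O(k^{-2.6})$ and $O(k^{-0.8})$. By Doob's maximal inequality, with probability $1-o(1)$ they never exceed $k^{-1.2}$ and $k^{-0.3}$, respectively, in absolute value. Assume this holds.

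Summing from the last time at which $Q$ was nonpositive gives $Q_i\le O(k^{-1.2}+k\gamma)=o(1/k)$. So $\psi_i/m_i\le(x+o(1))/k$ at every step taken. Now \eqref{step} and \eqref{drift} give $m_i\ge1-ix/k-o(1)$ as long as the sequence is defined. In particular it does not stop early, and the claim follows.

\medskip
Let $T_i=t_{l-i}(H_i,U_i)$. By \eqref{rec} and Lemma~\ref{Lsmall}, at every step taken,
\[
T_i\ge(m_i-6\gamma)\,\E_iT_{i+1}-\zeta.
\]
On the event in the claim, Proposition~\ref{typical}(e) gives $T_{l-2}=m_{l-2}^2-o(1)=\Omega(1)$. Iterating the last display and keeping only the contribution of that event, we get
\[
T_0\ge\Omega(1)\prod_{i<l-2}\big(1-ix/k-o(1)\big)-k\zeta\ge e^{-(g(x)+o(1))k}-k\zeta.
\]
Since $k=O(L)$, the term $k\zeta=kn^{-\eps/2}e^{-g(x)k}$ is negligible both here and in \eqref{phase1}. The theorem follows.
\end{proof}

\section{Proof of Lemma~\ref{Llarge}}\label{Plarge}

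In this section $j$ is large, so $k=\Theta(L)$. Set
\[
\beta=L^{-0.8},\qquad\lambda=s^{-4},\qquad p_1=(1-\delta)p.
\]
Let $\A$ be a family of $j$-subsets of a set $X\sub V$. Let $M=M(\A)$ be the minimum, over sets of at most $2\eta n$ vertices, of the number of members of $\A$ avoiding the set. Put $\mu=p^jM$ and $\mu_1=p_1^jM$, and note that $\mu_1=\mu n^{-o(1)}$.

Write $A\sim A'$ if $|A\cap A'|\ge2$; this includes the case $A=A'$. Call $\A$ \emph{robust} if $M>0$ and the following two conditions hold.
\begin{itemize}
\item[(R1)] $\sum_{A\sim A'}p^{|A\cup A'|}\le\mu^2n^{-1-\eps/3}$, where the sum is over ordered pairs from $\A$.
\item[(R2)] If $|E|\le\eta n$, there are at most $(\mu/n)^n$ sequences of $n$ members of $\A$, no two related by $\sim$, each having more than $a_0$ vertices in $E$.
\end{itemize}

\begin{lemma}\label{resil}
Let $\A$ be robust and $Y=X_p$. With probability at least $1-\exp[-nL^{-0.9}]$, every $Z\sub Y$ with $|Y\sm Z|\le\beta n$ contains at least $p\mu_1/2$ members of $\A$.
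\end{lemma}

\begin{proof}
Let $Y_u=\one_{\{u\in Y\}}$. Write $A_{<u}$, $A_{\le u}$ and $A_{>u}$ for the corresponding parts of $A$ in the natural order on $[n]$. For $u\in A$, set
\[
w_u(A)=p_1^{|A_{<u}|}\one_{\{A_{>u}\sub Y\}},\qquad w(A)=\max_{u\in A}w_u(A)\le1.
\]
For $B\sub X$, let $\A_B$ consist of the members of $\A$ avoiding $B$. Let $\Delta(B)=\sum w(A)w(A')$, summed over ordered pairs $A\sim A'$ from $\A_B$. Put $\Delta_0=\mu^2n^{-1-\eps/4}$.

We first establish two likely properties of $Y$. The first uses the deletion method of R\"odl and Ruci\'nski \cite{RR}.

\medskip\noindent
\emph{Claim 1.} With probability $1-e^{-\Omega(\beta n)}$, there is a $B$ with $|B|\le\beta n$ and $\Delta(B)\le\Delta_0$.

\medskip
We have $\E\,w_u(A)w_{u'}(A')\le p^{|A\cup A'|-2}$. So (R1) gives
\[
\E\Delta(\emptyset)\le k^2p^{-2}\mu^2n^{-1-\eps/3}\le n^{-\eps/13}\Delta_0.
\]
Let $r=\beta n/(2k)$. Sum $\prod_{i\le r}w(A_i)w(A_i')$ over all sequences of $r$ pairs $A_i\sim A_i'$ for which the sets $A_i\cup A_i'$ are disjoint. By independence, this sum has mean at most $(\E\Delta(\emptyset))^r$. If no $B$ is as required, choosing the pairs one at a time shows that the sum is at least $\Delta_0^r$. By Markov's inequality this has probability at most $n^{-\eps r/13}=e^{-\Omega(\beta n)}$, proving the claim.

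\medskip
The second property concerns a signed estimator of Good--Toulmin type \cite{GT}. Let $\varphi(i)=(1-1/\lambda)^i$ for $i\le a_0$, and $\varphi(i)=0$ otherwise. Then $|\varphi|\le\lambda^{-a_0}=n^{o(1)}$. For $B,S\sub X$, define
\[
F_{B,S}(u)=\sum_{A\in\A_B:\,u\in A}w_u(A)\,\varphi(|A_{<u}\cap S|).
\]
Let $\Lambda=\mu_1/(\eta n)$, and let $\langle z\rangle$ denote the point of $[0,\Lambda]$ nearest to $z$.

\medskip\noindent
\emph{Claim 2.} With probability $1-e^{-\Omega(\eta n/s^3)}$, for all $B,S,i$ with $|B|\le2\beta n$, $|S|\le3\lambda\eta n$ and $i\le n$,
\[
\sum_{u\le i}\langle F_{B,S}(u)\rangle(p_1-Y_u)\le\mu_1/s.
\]

Fix $B,S,i$ and reveal the $Y_u$ in decreasing order of $u$. Then $F_{B,S}(u)$ is known before $Y_u$ is revealed, and it vanishes for $u\notin X$. For $u\in X$ and $0\le z\le\delta$,
\[
\E e^{z(p_1-Y_u)}\le\exp[zp_1-pz(1-z/2)]\le1.
\]
Apply this successively with $z=\delta\langle F_{B,S}(u)\rangle/\Lambda$. By Markov's inequality, the bound in the claim fails with probability at most $\exp[-\delta\mu_1/(s\Lambda)]=\exp[-\eta n/s^3]$. The number of triples $(B,S,i)$ is $\exp[O((\beta+\lambda\eta)n\log L)]=\exp[o(\eta n/s^3)]$, so the claim follows.

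\medskip
The two failure probabilities sum to less than $\exp[-nL^{-0.9}]$. Fix $Y$ with both properties, and let $Z$ be as in the lemma. Adding $Y\sm Z$ to the set from Claim 1 gives a set $B\supseteq Y\sm Z$ with $|B|\le2\beta n$ and $\Delta(B)\le\Delta_0$.

We build a set $E$ by examining $u=1,2,\ldots$ in turn. Put $u$ in $E$ if and only if
\[
F(u):=\sum_{A\in\A_B:\,u\in A}w_u(A)\one_{\{A_{<u}\cap E=\emptyset\}}>\Lambda.
\]
Stop when $|E|=\eta n$ or $u=n$, and let $i^*$ be the last vertex examined. Define
\[
\Phi_i=\sum_{A\in\A_B}p_1^{|A_{\le i}|}\one_{\{A_{\le i}\cap E=\emptyset\}}\one_{\{A_{>i}\sub Y\}}.
\]
Then $Z$ contains at least $\Phi_0$ members of $\A$. For $u\le i^*$,
\[
\Phi_u-\Phi_{u-1}=F(u)\big(p_1\one_{\{u\notin E\}}-Y_u\big)\le\langle F(u)\rangle(p_1-Y_u)-p_1\Lambda\one_{\{u\in E\}}.
\]
Therefore
\begin{equation}\label{hybrid}
\Phi_0\ge\Phi_{i^*}+p_1\Lambda|E|-\sum_{u\le i^*}\langle F(u)\rangle(p_1-Y_u).
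\end{equation}
The set $E$ depends on $Y$, and there are too many possibilities for it to allow a union bound. The next claim shows that a small sample of $E$ suffices.

\medskip\noindent
\emph{Claim 3.} There is an $S$ with $|S|\le3\lambda\eta n$ and $\sum_{u\le i^*}|F_{B,S}(u)-F(u)|=o(\mu_1)$.

\medskip
Call $A\in\A_B$ \emph{heavy} if $|A\cap E|>a_0$, and let $\Gamma$ be the total $w$-weight of the heavy sets. We first show that
\begin{equation}\label{heavy}
\Gamma<\sqrt{8n\Delta_0}=\sqrt8\,\mu n^{-\eps/8}.
\end{equation}
Suppose not. Discard each heavy $A$ for which $\sum_{A'\in\A_B,\,A'\sim A}w(A')>2\Delta_0/\Gamma$. The discarded sets have weight at most $\Gamma/2$. Now choose $n$ of the remaining heavy sets in turn, no two related by $\sim$. At each step the available sets have weight at least $\Gamma/2-2n\Delta_0/\Gamma\ge\Gamma/4$. Since $w\le1$, there are at least $(\Gamma/4)^n$ such sequences. This contradicts (R2) and proves \eqref{heavy}.

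Now take $S=E_\lambda$ at random. If $A$ is not heavy, then $\varphi(|A_{<u}\cap S|)$ is a product of independent factors of mean zero, one for each vertex of $A_{<u}\cap E$. Its mean is therefore $\one_{\{A_{<u}\cap E=\emptyset\}}$.

The terms of $F_{B,S}(u)$ indexed by $A$ and $A'$ are independent unless $A\sim A'$. So the variances of the non-heavy parts of the $F_{B,S}(u)$ sum to at most $\lambda^{-2a_0}k\Delta_0$. By Cauchy--Schwarz and \eqref{heavy},
\[
\E\sum_{u\le i^*}|F_{B,S}(u)-F(u)|\le\lambda^{-a_0}\big(\sqrt{nk\Delta_0}+2k\Gamma\big)\le\mu n^{-\eps/8+o(1)}=o(\mu_1).
\]
Since also $\E|S|\le\lambda\eta n$, Markov's inequality gives the claim.

\medskip
The map $\langle\cdot\rangle$ is $1$-Lipschitz, so Claims 2 and 3 show that the last sum in \eqref{hybrid} is at most $o(\mu_1)$. If $|E|=\eta n$, then $p_1\Lambda|E|=p_1\mu_1$. Otherwise $i^*=n$, and $\Phi_n=p_1^j|\A_{B\cup E}|\ge\mu_1$ because $|B\cup E|\le2\eta n$. In both cases $\Phi_0\ge(p-o(1))\mu_1$.
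\end{proof}

\begin{proof}[Proof of Lemma~\ref{Llarge}]
We first show that w.h.p.\ $G$ has the following property.
\begin{itemize}
\item[$(*)$] Suppose $j$ is large, $X\sub V$, $D$ is a set of at most $2n^2/k$ pairs, and the $j$-cliques of $G[X]\sm D$ form a robust family. Then for all but at most $\delta n/4$ vertices $v\notin X$, the conclusion of Lemma~\ref{resil} holds for this family with $Y=N_G(v)\cap X$.
\end{itemize}
There are $\exp[O(n^2(\log L)/L)]$ choices of $j,X,D$. Fix one and condition on $G[X]$. The sets $N_G(v)\cap X$, for $v\notin X$, are then independent copies of $X_p$. So the failure probability is at most $2^n\exp[-\delta n^2L^{-0.9}/4]$, and a union bound gives $(*)$.

Now fix $G$ satisfying $(*)$ and Proposition~\ref{typical}, and let $j,H,U$ be given. Set aside $U'\sub U$ of size $\delta n$. Starting from $H[U\sm U']$, repeat the following operation as long as it is possible and at least $\zeta f_j$ $j$-cliques remain: delete at most $2\eta n$ vertices and at most $n^{7/4}$ edges so that the number of $j$-cliques drops by a factor of more than $n^{1/s}$.

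By Proposition~\ref{typical}(a) and $\zeta\ge n^{-O(1)}$, there are $O(s)$ repetitions. Let $X$ be the remaining vertex set and $N$ the remaining number of $j$-cliques. All these deletions, together with one further round, fit within the limits in the lemma. If $N<\zeta f_j$ we may stop here, since the required inequality then has a negative right side.

Otherwise, delete the at most $n^{7/4}$ edges that lie in more than $k^2Nn^{-7/4}$ of the remaining cliques. Let $H'$ be $H$ with all edge deletions made, and let $\A$ be the family of $j$-cliques of $H'[X]$. Since the process stopped, $M=M(\A)\ge n^{-1/s}N$. Obtain $W$ from $X$ by removing a set attaining the minimum in the definition of $M$, so that $t_j(H',W)=M/f_j$. As before, we may assume $M\ge\zeta f_j$.

We check that $\A$ is robust. Condition (R2) follows from Proposition~\ref{typical}(d) and $p^j\ge n^{-2}$. For (R1), split the pairs according to whether $|A\cap A'|$ is less than $s$, between $s$ and $k^+-s$, or greater than $k^+-s$. The bound on the number of cliques through an edge, and parts (b) and (c) of Proposition~\ref{typical}, give respectively the three terms in
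\[
M^{-2}\sum_{A\sim A'}p^{-|A\cap A'|}\le\frac{k^4N^2p^{-s}}{n^{7/4}M^2}+k\zeta^{-2}n^{-s/5}+\frac{n^{o(1)}N}{p^jM^2}.
\]
By \eqref{largej}, the right side is at most $n^{-1-\eps/2+o(1)}$. This proves (R1).

Only $O(n/(k\beta))=o(\delta n)$ vertices meet more than $\beta n$ edges of $G\sm H$. So by $(*)$, applied with $D=G\sm H'$, there are at least $\delta n/2$ vertices $v\in U'$ for which $N_H(v)\cap X$ contains at least $p\mu_1/2$ members of $\A$. By \eqref{rec},
\[
t_{j+1}(H,U)\ge\tfrac14\delta p(1-\delta)^jM/f_j\ge e^{-2\delta k}\,t_j(H',W).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{Lsmall}}\label{Psmall}

Set
\[
\theta=\gamma^9,\qquad q=p\theta,\qquad\sigma=\gamma^{11},\qquad\rho=\sigma q=pL^{-60}.
\]
For the next two lemmas, fix $U\sub V$, $h:U\to[0,1]$ and $y\in[0,n/p]^2$. Call a decreasing family $\I\sub2^U$ \emph{rare} if
\[
\pr(U_{\rho w}\in\I)\le\exp[-\gamma^5\rho n]\quad\text{for all $w:U\to[0,1]$ with }\|\pi(w)-y\|\le2\gamma n.
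\]

\begin{lemma}\label{entropy}
Let $\I$ be rare. Let $\B$ consist of the sets $Y\sub U$ that contain some $Z$ with $\|\pi(Z)/q-y\|\le\gamma n$ and $\pr(Z_\sigma\in\I)\ge\gamma$. Then $\pr(U_q\in\B)\le\exp[-\gamma^3qn]$.
\end{lemma}

\begin{proof}
Suppose not. Let $Y$ be $U_q$ conditioned to lie in $\B$, so that $\KL(Y\|U_q)\le\gamma^3qn$. Let $Z=Z(Y)$ be a set witnessing $Y\in\B$. Given $Y$, let $T_1,T_2,\ldots$ be independent copies of $Z_\sigma$. Write $T_i(u)=\one_{\{u\in T_i\}}$, and set
\[
\F_t=(T_1,\ldots,T_t),\qquad e_t=\sum_u\Ent(T_{t+1}(u)\mid\F_t).
\]
Since $|Z|\le2qn/p$, concavity gives $e_0=O(\rho n\log(1/\rho))\le\rho n/(10\gamma)$.

Exchanging $T_{t+1}(u)$ and $T_{t+2}(u)$ does not change the joint law of the samples. With the chain rule, this gives
\begin{align*}
\Ent(T_{t+1}\mid\F_t)&\ge\sum_u\Ent(T_{t+1}(u)\mid\F_t,\,T_{t+1}\sm\{u\})\\
&=\sum_u\Ent(T_{t+2}(u)\mid\F_t,\,T_{t+1}\sm\{u\})\ \ge\ e_{t+1}.
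\end{align*}
Choose $t<\gamma^{-7}$ with $e_t-e_{t+1}\le\gamma^7e_0$, and let $w(u)=\pr(u\in Z\mid\F_t)/q$. Given $\F_t$, the product measure with the same marginals as $T_{t+1}$ is the law of $U_{\rho w}$. Let $K_1$ be the relative entropy of the conditional law of $T_{t+1}$ with respect to this product measure. Then
\begin{equation}\label{K1}
\E K_1=e_t-\Ent(T_{t+1}\mid\F_t)\le\gamma^6\rho n/10.
\end{equation}

Next we show that $w$ exceeds $1$ by very little on average. Let $K_2$ be the relative entropy of the law of $Y$ given $\F_t$ with respect to that of $U_q$. Then
\[
\E K_2\le\KL(Y\|U_q)+\Ent(\F_t)\le\gamma^3qn+te_0\le2\gamma^3qn.
\]
Given $\F_t$, let $P=\{u:w(u)>1\}$ and apply \eqref{DV} to $\gamma^{3/2}(|Y\cap P|-q|P|)$. Since $Z\sub Y$, we get
\[
\gamma^{3/2}q\sum_u(w(u)-1)_+\le K_2+\gamma^3qn.
\]
Hence $\E\sum_u(w(u)-1)_+\le3\gamma^{3/2}n$.

By this, \eqref{K1} and Markov's inequality, there is a value of $\F_t$ for which $K_1\le\gamma^6\rho n/2$ and $\sum_u(w(u)-1)_+\le\gamma n$. Fix such a value. Averaging the two defining properties of $Z$ gives $\|\pi(w)-y\|\le\gamma n$ and $\pr(T_{t+1}\in\I\mid\F_t)\ge\gamma$. So $w'=\min\{w,1\}$ satisfies $\|\pi(w')-y\|\le2\gamma n$. But $\I$ is decreasing, so \eqref{event} gives
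\[
\pr(U_{\rho w'}\in\I)\ge\pr(U_{\rho w}\in\I)\ge\exp[-(K_1+\log2)/\gamma]>\exp[-\gamma^5\rho n].
\]
This contradicts the assumption that $\I$ is rare.
\end{proof}

\begin{lemma}\label{rare}
Suppose $G$ satisfies Proposition~\ref{typical}(b), $j$ is small, $H\sub G$, and $M\ge\zeta f_j$ is an integer. Suppose that $\kappa_j(H'[W])\ge M$ for all $W\sub U$ and $H'\sub H$ with $\|\pi(W)-y\|\le4\gamma n$ and $|H\sm H'|\le2n^{7/4}$. Then the family
\[
\I=\{T\sub U:\kappa_j(H[T])\le(1-\gamma)\rho^jM\}
\]
is rare.
\end{lemma}

\begin{proof}
Let $w$ be as in the definition of a rare family, and generate $U_{\rho w}$ as $W_\rho$, where $W=U_w$. Except with probability $4e^{-2\gamma^2n}$, we have $\|\pi(W)-y\|\le3\gamma n$. Fix such a $W$, and let $N=M+n^{7/4}$.

After any deletion of at most $\gamma n$ vertices and $n^{7/4}$ edges, $H[W]$ still has at least $N$ $j$-cliques. Otherwise, deleting $n^{7/4}$ more edges would leave fewer than $M$.

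We choose a well-distributed family $\A$ of $N$ such cliques by the usual greedy procedure (as in \cite{MS}). Call a vertex \emph{saturated} once it lies in at least $kN/(\gamma n)$ chosen cliques. Call an edge saturated once it lies in at least $k^2Nn^{-7/4}$ of them. While fewer than $N$ cliques have been chosen, at most $\gamma n$ vertices and $n^{7/4}$ edges are saturated, so we can choose a new clique avoiding all of these. Both thresholds are at least $1$, so in the end neither is exceeded by more than a factor of $2$.

Apply Theorem~\ref{Janson} to $\A$ and $W_\rho$. Separating intersections of size $1$, of size in $[2,s)$ and of size at least $s$, we get
\[
\frac{\bar\Delta}{(\rho^jN)^2}\le\frac{2k^2}{\gamma\rho n}+2k^4n^{-7/4}\rho^{-s}+k\zeta^{-2}n^{-s/5}\le\frac1{\gamma^2\rho n}.
\]
The third term comes from Proposition~\ref{typical}(b), using $j\le k^+-s$ and $\rho\ge L^{-61}$. Thus
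\[
\pr(U_{\rho w}\in\I)\le4e^{-2\gamma^2n}+e^{-\gamma^4\rho n/2}\le e^{-\gamma^5\rho n}.\qedhere
\]
\end{proof}

To apply these lemmas to neighborhoods, we must allow for the dependence of $H$ on $G$. We do this by restricting to a vertex set so small that a union bound over all graphs on it is affordable.

\begin{proof}[Proof of Lemma~\ref{Lsmall}]
Consider a set $R\sub V$ with $|R|\le2\theta n$, a graph $J$ on $R$, a function $h:R\to\{0,\frac1n,\ldots,1\}$, an integer point $y\in[0,n/p]^2$, a small $j$, and a positive integer $M\le n^{2k}$. There are at most $\exp[2\theta^2n^2]=\exp[2\gamma^{18}n^2]$ such choices. Each determines the family $\mathcal C$ of sets $Y\sub R$ that contain some $Z$ with
\begin{equation}\label{witness}
\|\pi(Z)/q-y\|\le\gamma n\quad\text{and}\quad\kappa_j(J[Z])\le(1-2\gamma)q^jM.
\end{equation}
W.h.p.\ $G$ has the following property.
\begin{itemize}
\item[$(**)$] For each choice with $\pr(R_p\in\mathcal C)\le\exp[-\gamma^3qn/2]$, fewer than $\gamma^5n/4$ vertices $v\notin R$ have $N_G(v)\cap R\in\mathcal C$.
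\end{itemize}
Indeed, a single choice fails with probability at most $2^n\exp[-p\gamma^{17}n^2/8]$.

Fix $G$ satisfying $(**)$ and Proposition~\ref{typical}, and let $j,H,U,h$ be given. For $v\in U$, set
\[
Z_v=N_H(v)\cap U,\qquad y_v=\pi(Z_v)/p,\qquad M_v=1+\big\lfloor(1+4\gamma)p^{-j}\kappa_j(H[Z_v])+\zeta f_j\big\rfloor.
\]
Call $v$ \emph{exceptional} if $\kappa_j(H'[W])\ge M_v$ for all $W\sub U$ and $H'\sub H$ with $\|\pi(W)-y_v\|\le5\gamma n$ and $|H\sm H'|\le2n^{7/4}$. Every other vertex of $U$ satisfies the conclusion of the lemma.

Suppose there are more than $\gamma n$ exceptional vertices. We can cover $[0,n/p]^2$ by $O(\gamma^{-2})$ squares of side $\gamma n$ with integer centers. So there are an integer point $y\in[0,n/p]^2$ and a set $S$ of at least $\gamma^4n$ exceptional vertices with $\|y_v-y\|\le\gamma n/2$ for all $v\in S$. Let $M=\max_{v\in S}M_v$, and note that $M\le n^{2k}$. The hypothesis of Lemma~\ref{rare} holds because a vertex attaining this maximum is exceptional. Let $\I$ be the resulting rare family.

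Let $\B_0$ be the family of $Y\sub U$ that contain some $Z$ satisfying \eqref{witness} with $H$ in place of $J$. For such a $Z$, Markov's inequality gives
\[
\pr(Z_\sigma\in\I)\ge1-\frac{1-2\gamma}{1-\gamma}\ge\gamma.
\]
So $\pr(U_q\in\B_0)\le\exp[-\gamma^3qn]$ by Lemma~\ref{entropy}.

Now take $R=U_\theta$ at random, so that $R_p$ is distributed as $U_q$. By the inequalities of Hoeffding and Markov, with probability $1-o(\gamma)$,
\begin{equation}\label{R}
|R|\le2\theta n\quad\text{and}\quad\pr(R_p\in\B_0\mid R)\le\exp[-\gamma^3qn/2].
\end{equation}
On the other hand, let $v\in S$ and $Z=Z_v\cap R$. With probability at least $\gamma/(1+\gamma)$,
\[
\kappa_j(H[Z])\le(1+\gamma)\theta^j\kappa_j(H[Z_v])\le(1-2\gamma)q^jM.
\]
Also, with probability $1-o(\gamma)$ we have $v\notin R$ and $\|\pi(Z)/q-y_v\|\le\gamma n/2$. Since $Z\sub N_G(v)\cap R$, it follows that
\[
\pr(v\notin R\text{ and }N_G(v)\cap R\in\B_0)\ge\gamma/2.
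\]
So with probability at least $\gamma/4$, this event occurs for at least $\gamma|S|/4\ge\gamma^5n/4$ vertices $v$. Hence it does so for some $R$ satisfying \eqref{R}. This contradicts $(**)$ with $J=H[R]$, for which $\mathcal C=\B_0\cap2^R$.
\end{proof}

\section{Upper bound}\label{UB}

It remains to prove the upper bound in Theorem~\ref{main}. If $k>2\log_bn$, then $f_k=o(1)$ and $\tau_k(G)=0$ w.h.p. So assume $k\le2\log_bn$ and, passing to a subsequence, that $\xi\to\xi_0$. If $\xi_0=1$, Tur\'an's construction suffices.

Otherwise fix $x\in(\xi_0,1)$, so that $f_ke^{-g(x)k}\le n^2e^{-\Omega(k)}$. Take a fixed equipartition of $V$ into $r=\lceil k/x\rceil$ parts, and delete the edges inside the parts. W.h.p.\ there are at most $(x+o(1))pn^2/(2k)$ of these.

Each surviving $k$-clique has at most one vertex in each part. So the expected number of survivors is at most
\[
\binom rk\Big(\frac nr\Big)^kp^{\binom k2}=f_k\prod_{i<k}\Big(1-\frac ir\Big)=f_ke^{-(g(x)+o(1))k}=o(n^2/k).
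\]
Deleting one edge from each survivor gives $\tau_k(G)\le(x+o(1))pn^2/(2k)$ w.h.p. Since $x$ can be taken arbitrarily close to $\xi_0$, this completes the proof.\qed

\end{document}
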